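\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\He}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Te}{\mathbb T_{\cH}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{\Large\bf First order Mean Field Games driven by vector fields:\\ continuous couplings and uniqueness of optimal trajectories}
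\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider deterministic Mean Field Games whose agents move along a complete family of locally Lipschitz vector fields, the model case being the Heisenberg group. We prove that the Mean Field Game system has a weak solution for all bounded continuous couplings and every initial probability measure. If the fields satisfy H\"ormander's condition, or if the couplings are locally Lipschitz, weak solutions and Lagrangian (mild) solutions coincide. For $C^{1,1}$ fields and semiconcave couplings, we show that exactly one optimal trajectory starts from almost every point, however degenerate the Hamiltonian is, and that the resulting flow transports the density with $L^p$ bounds. This answers a question of Mannucci, Marchi and Tchou. In the Heisenberg group we also replace their compact support assumption by exponential decay. Examples show that semiconcavity cannot be replaced by $C^{1,\sigma}$ regularity with $\sigma<1$, nor exponential decay by a slower one.
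\end{abstract}

\noindent{\bf Keywords:} Mean Field Games, noncoercive Hamilton-Jacobi equations, continuity equation, Heisenberg group, H\"ormander vector fields, optimal synthesis.

\noindent{\bf AMS Subject classification:} 35Q89, 35F21, 35R03, 49L25, 49N80.

\section{Introduction}

This paper deals with deterministic Mean Field Games (MFG) with finite horizon, in which the agents can move only in the directions of given vector fields $X_1,\dots,X_k$ on $\R^n$. MFG theory, founded by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describes the equilibria of differential games with a continuum of small players; see \cite{C} for an introduction.

Let $B(x)$ be the $n\times k$ matrix with columns $X_i(x)$, and let $D_\cH u=(X_1u,\dots,X_ku)=B^TDu$ be the horizontal gradient. The system under study is
\begin{equation}\label{MFG}
\left\{\begin{array}{lll}
(i)&-\partial_tu+\frac12|D_\cH u|^2=F[m_t](x)&\quad\text{in }\R^n\times(0,T),\\[2pt]
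(ii)&\partial_tm-\diver(m\,B\,D_\cH u)=0&\quad\text{in }\R^n\times(0,T),\\[2pt]
(iii)&m(0)=m_0,\quad u(x,T)=G[m_T](x)&\quad\text{in }\R^n.
\end{array}\right.
\end{equation}
An agent who is at $x$ at time $t$ chooses a control $\alpha\in L^2(t,T;\R^k)$, follows the trajectory
\begin{equation}\label{dyn}
\gamma'(s)=B(\gamma(s))\alpha(s),\qquad\gamma(t)=x,
\end{equation}
and pays
\begin{equation}\label{cost}
\int_t^T\Big(\frac12|\alpha(s)|^2+F[m_s](\gamma(s))\Big)ds+G[m_T](\gamma(T)).
\end{equation}
The model case is the Heisenberg group $\He^1$, where $n=3$, $k=2$ and
\begin{equation}\label{heis}
X_1=\partial_{x_1}-x_2\partial_{x_3},\qquad X_2=\partial_{x_2}+x_1\partial_{x_3}.
\end{equation}
Here $BB^T$ is singular at every point and grows quadratically.

For $\He^1$, Mannucci, Marchi and Tchou \cite[Theorems 3.1 and 7.1]{MMT1} proved that \eqref{MFG} has a weak solution with bounded density. They also proved that it is \emph{mild} in the sense of \cite{CC}, that is, generated by a measure on optimal trajectories. They assume that $F$ and $G$ are bounded in $C^2$, that $m\mapsto F[m]$ is Lipschitz with values in $C^2$, and that $m_0$ is continuous and either periodic or compactly supported. The periodic case was developed further in \cite{CMMT}, and the non periodic one in \cite{MMT2}, which includes some Heisenberg-type structures. Both \cite{MMT1} and \cite{MMT2} leave open whether the optimal trajectory is unique for a.e.\ starting point, and hence whether $m$ is the image of $m_0$ under a flow. Such a representation was obtained in \cite{MMMT} for a class of fields with $\det BB^T\neq0$ a.e., and in \cite{AMMT} for control of the acceleration.

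For other control-affine dynamics see \cite{CM,GS}. Less regular data have been studied when the agents control their velocity. Semiconcave couplings and compactly supported $L^p$ densities are treated in \cite{CSZ,CCS}. Siconolfi \cite{S} considers continuous superlinear Hamiltonians on the flat torus, and shows that Lagrangian equilibria solve a continuity equation whose drift is built from directional derivatives of $u$.

We have three aims. The first is to remove the regularity assumptions from the theorem of \cite{MMT1}. Theorem \ref{thm1} provides a weak solution, which is mild, for every complete family of locally Lipschitz fields, all bounded continuous $F$ and $G$, and every probability measure $m_0$. For H\"ormander fields, and in particular in $\He^1$, all weak solutions are mild. Since $m$ may be singular, the gradient in \eqref{MFG}-(ii) is understood as a Lebesgue value. For fields of step two we show that it is a pointwise gradient $m$-a.e.; in step three this is false.

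The second aim is to solve the open problem above. Theorem \ref{thm2} gives a.e.\ uniqueness of optimal trajectories, the push-forward formula and $L^p$ estimates. It holds for $C^{1,1}$ fields, with no rank or bracket condition, and for couplings that are only semiconcave. The third aim is to find the decay of $m_0$ that keeps the density bounded in $\He^1$. By Theorem \ref{thm3} and Example \ref{ex:decay}, it is exponential.

We use no vanishing viscosity, and we borrow several ideas. Mild solutions are constructed by the fixed point argument of \cite{CC}. They are linked to weak solutions by an energy identity for the mollified value function, a computation familiar from MFG with local couplings \cite{C2}. To show that weak solutions are mild we need \eqref{MFG}-(i) to hold in the sense of distributions. In the Euclidean case this goes back to Cardaliaguet, Porretta and Tonon \cite{CPT}; we give a direct proof for H\"ormander fields. As for a.e.\ uniqueness, when the costs are $C^2$ it can be derived from the classical relation between the costate and $D^+u$ and from the Cauchy-Lipschitz theorem; see \cite[Chapter 7]{CS}, and \cite{E} for an application to optimal transport. For semiconcave costs the Hamiltonian system is discontinuous. We use instead the forward propagation of proximal subgradients, found by Cannarsa, Frankowska and Scarinci \cite{CFS} for the Mayer problem. It implies that the optimal feedback is pointwise Lipschitz along almost every optimal trajectory.

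Section \ref{sec:prel} collects facts on vector fields, and Section \ref{sec:main} states the results. Sections \ref{sec:OC} and \ref{sec:CE} treat the control problem and the continuity equation for given costs. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm3} in Section \ref{sec:heis}. Section \ref{sec:ex} contains the counterexamples. The appendices concern horizontal differentiability, the comparison principle and the superposition principle.

\medskip
\noindent\underline{Notations.} We set $Q_T=\R^n\times(0,T)$. The symbols $Du$ and $D^+u$ denote the Euclidean gradient and superdifferential in $x$. We write $\cL$ for the Lebesgue measure, $\fint$ for averages and $\phi\#\mu$ for the push-forward of $\mu$ by $\phi$. We set $\Gamma=C([0,T];\R^n)$ and $e_t(\gamma)=\gamma(t)$. A curve of measures $(m_t)$ is identified with the measure $m=m_t\,dt$ on $Q_T$. A function $w$ is semiconcave on a ball if $w-C|x|^2$ is concave there for some $C$. Constants denoted by $C$ may vary from line to line.

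\section{Preliminaries: the vector fields}\label{sec:prel}

The following completeness condition is always in force.
\begin{itemize}
\item[(H1)] $B$ is locally Lipschitz, and there is a nonnegative $\chi\in C^1(\R^n)$ such that $|D_\cH\chi|\le1$ and $\chi(x)\to\infty$ as $|x|\to\infty$.
\end{itemize}
If $B$ grows at most linearly, take $\chi=c\log(1+|x|^2)$ with $c$ small. In a Carnot group whose coordinates have weights $w_j$, take $\chi=c(1+\sum_jx_j^{N/w_j})^{1/N}$, where $N$ is a multiple of every $2w_j$.

Along a solution of \eqref{dyn} we have $|\chi(\gamma(s))-\chi(x)|\le\|\alpha\|_{L^1}$. Hence trajectories are global, and those that meet a given bounded set and have controls bounded in $L^1$ remain in a bounded set. We write $\gamma(s)=\Psi^\alpha_{t,s}(x)$. By Gronwall's lemma, $\Psi^\alpha_{t,s}$ and its inverse are locally Lipschitz, and locally $C^{1,1}$ if $B$ is, uniformly for $\alpha$ bounded in $L^1$. Moreover $(t,s,x,\alpha)\mapsto\Psi^\alpha_{t,s}(x)$ is continuous when $\alpha$ ranges in a ball of $L^2$ with the weak topology.

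\begin{definition}
A function $w$ is \emph{$\cH$-differentiable} at $x$, with gradient $p\in\R^k$, if
\[
w(\Psi^\beta_{0,1}(x))=w(x)+p\cdot\int_0^1\beta\,ds+o(\|\beta\|_{L^1})\qquad\text{as }\|\beta\|_{L^1}\to0.
\]
\end{definition}
Constant controls show that $p_i$ is the classical derivative $X_iw(x)$. In $\He^1$ this notion is Pansu differentiability, and it implies the one in \cite[Definition A.1]{MMT1}.

Let $\rho_\eps$ be a standard mollifier on $\R^{n+1}$, supported in the ball of radius $\eps$ and positive at the origin. Points of $Q_T$ are written $\zeta=(x,t)$. We recall a form of Friedrichs' lemma.

\begin{lemma}\label{lem:fried}
If $w\in C(Q_T)$ has a distributional gradient $D_\cH w\in L^2_{loc}$, then $D_\cH(w*\rho_\eps)-(D_\cH w)*\rho_\eps\to0$ locally uniformly. The same holds for functions of $x$ alone.
\end{lemma}
\begin{proof}
The $i$-th component of the difference at $\zeta$ is
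\[
\int\big(w(\zeta')-w(\zeta)\big)\Big[(X_i(x)-X_i(x'))\cdot D\rho_\eps(\zeta-\zeta')+\rho_\eps(\zeta-\zeta')\diver X_i(x')\Big]d\zeta'.
\]
The bracket is supported in $|\zeta'-\zeta|\le\eps$ and is bounded in $L^1$, locally uniformly in $\zeta$.
\end{proof}
In particular $D_\cH(w*\rho_\eps)\to D_\cH w$ in $L^2_{loc}$. As for the usual Sobolev spaces, this yields the chain rule, and $D_\cH w=0$ a.e.\ on $\{w=0\}$.

\subsection{H\"ormander vector fields}

We call the $X_i$ \emph{H\"ormander fields} if they are smooth and, together with their iterated brackets, span $\R^n$ at each point. They have \emph{step at most two} if the $X_i$ and $[X_i,X_j]$ suffice. Let $d(x,y)$ be the infimum of $\|\alpha\|_{L^1}$ over the controls steering $x$ to $y$, and let $U(x,r)$ be the corresponding balls. For H\"ormander fields, $d$ is a distance inducing the Euclidean topology. We shall use the following known facts. In (P1) and (P2), $x$ ranges in a compact set $K$ and $r\le r_0$, with $C$ and $r_0$ depending on $K$.
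\begin{itemize}
\item[(P1)] $\cL(U(x,2r))\le C\cL(U(x,r))$; see \cite{NSW}. Hence Lebesgue's differentiation theorem holds for these balls.
\item[(P2)] $\fint_U|w-\fint_Uw|^2\le Cr^2\fint_U|D_\cH w|^2$ for $U=U(x,r)$; see \cite{J}. By Lemma \ref{lem:fried}, this applies to continuous $w$ with $D_\cH w\in L^2_{loc}$.
\item[(P3)] If $w$ is $d$-Lipschitz, then $D_\cH w\in L^\infty$ (see \cite[Section 11]{HK}) and
\[
\Lip w(x):=\limsup_{y\to x}\frac{|w(y)-w(x)|}{d(x,y)}\le|D_\cH w(x)|\qquad\text{for a.e. }x.
\]
\item[(P4)] In step at most two, $d(x,y)\le C|x-y|^{1/2}$ on compact sets; see \cite{NSW}.
\end{itemize}
The inequality in (P3) follows from Cheeger's theorem \cite[Section 6]{Ch}: under the doubling and Poincar\'e inequalities, $\Lip w$ equals a.e.\ the minimal generalized upper gradient of $w$. Indeed, the claim is local, so we may cut off $w$ and replace the fields by $\phi X_i$, $(1-\phi)\partial_{x_j}$, with $\phi$ a cut-off function. Then (P1) and (P2) hold uniformly on $\R^n$. Finally, $|D_\cH w|$ is a generalized upper gradient, being the $L^2$ limit of the upper gradients $|D_\cH(w*\rho_\eps)|$ of $w*\rho_\eps$.

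\section{Definitions, assumptions and main results}\label{sec:main}

Let $\cP$ be the space of Borel probability measures on $\R^n$ with the narrow topology. If $B$ grows at most linearly, $\cP$ may also stand, as in \cite{MMT1}, for the space $\cP_1$ of probability measures with finite first moment, with the Kantorovich-Rubinstein distance. Besides (H1), we always assume
\begin{itemize}
\item[(H2)] $m_0\in\cP$, and $F,G:\cP\times\R^n\to\R$ are continuous, with $|F|,|G|\le M$.
\end{itemize}
Some statements require one of the following conditions.
\begin{itemize}
\item[(L)] On each ball, $F[\mu]$ and $G[\mu]$ are Lipschitz, uniformly in $\mu$.
\item[(S)] $B\in C^{1,1}_{loc}$ and, on each ball, $F[\mu]$ and $G[\mu]$ are semiconcave, uniformly in $\mu$.
\end{itemize}
Since $F$ and $G$ are bounded, (S) implies (L).

Under (H2) alone, $m$ can be singular even if $m_0$ is smooth (Example \ref{ex:holder}). We therefore have to specify the values of $D_\cH u$ on the set that carries $m$.

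\begin{definition}
A function $w\in L^2_{loc}(Q_T;\R^k)$ has the \emph{trace} $v\in L^2(m;\R^k)$ on $m$ if, for every compact $K\subset Q_T$,
\begin{equation}\label{trace}
\lim_{\eps\to0}\int_K\fint_{|\zeta'-\zeta|<\eps}|w(\zeta')-v(\zeta)|^2\,d\zeta'\,dm(\zeta)=0.
\end{equation}
\end{definition}
The trace is unique, and the average in \eqref{trace} may equivalently be taken against $\rho_\eps$. If $m$ has a density, then $v=w$ holds $m$-a.e. If the density is locally bounded and $w\in L^2(m)$, then $w$ is its own trace.

\begin{definition}\label{def:sol}
A pair $(u,m)$ is a \emph{solution} of \eqref{MFG} if:
\begin{itemize}
\item[1)] $u$ is bounded and continuous on $\R^n\times[0,T]$, $m\in C([0,T];\cP)$, and \eqref{MFG}-(iii) holds;
\item[2)] $u$ is a viscosity solution of \eqref{MFG}-(i), and $D_\cH u\in L^2_{loc}(Q_T)$;
\item[3)] $D_\cH u$ has a trace $v$ on $m$, and
\begin{equation}\label{CE}
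\int_{Q_T}(\partial_t\varphi-v\cdot D_\cH\varphi)\,dm=0\qquad\forall\varphi\in C_c^\infty(Q_T).
\end{equation}
\end{itemize}
\end{definition}
For bounded densities with $D_\cH u\in L^2(m)$, point 3) is the usual distributional formulation, the one used in \cite{MMT1}.

\begin{definition}
A pair $(u,m)$, with $m\in C([0,T];\cP)$ and $m(0)=m_0$, is a \emph{mild solution} if $u$ is the value function of \eqref{dyn}--\eqref{cost} and $m_t=e_t\#\eta$ for all $t$, where $\eta$ is a probability measure on $\Gamma$ concentrated on optimal trajectories of that problem.
\end{definition}
The optimal trajectories form a closed set, so they contain the support of $\eta$, as required in \cite{CC,MMT1}.

\begin{theorem}\label{thm1}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[i)] System \eqref{MFG} has a mild solution, and every mild solution is a solution.
\item[ii)] If the $X_i$ are H\"ormander fields, or if {\rm(L)} holds, then every solution is mild. Moreover $\partial_tu\in L^1_{loc}(Q_T)$ and \eqref{MFG}-(i) holds a.e.
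\item[iii)] If the $X_i$ are H\"ormander fields of step at most two, or if {\rm(L)} holds, then for every solution and $m$-a.e.\ $(x,t)$ the function $u(\cdot,t)$ is $\cH$-differentiable at $x$, with gradient $v(x,t)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(S)} and $m_0\ll\cL$. Let $(u,m)$ be any solution.
\begin{itemize}
\item[i)] The function $u$ is locally Lipschitz, and locally semiconcave in $x$. For $\cL$-a.e.\ $x$ there is exactly one optimal trajectory $t\mapsto\Phi_t(x)$ for $u(x,0)$. It is the only solution with $\gamma(0)=x$ of
\begin{equation}\label{incl}
\gamma'(s)\in-(BB^T)(\gamma(s))\,D^+u(\gamma(s),s)\qquad\text{for a.e. }s.
\end{equation}
For every $t$, $u(\cdot,t)$ is differentiable at $\Phi_t(x)$, and the optimal trajectory for $u(\Phi_t(x),t)$ is unique.
\item[ii)] For every $t$ we have $m_t=\Phi_t\#m_0\ll\cL$. For each compact set $K$ there are a compact set $K'$ and a constant $C$, independent of $m_0$, such that
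\[
\|m_t\|_{L^p(K)}\le C\|m_0\|_{L^p(K')}\qquad\forall t\in[0,T],\ p\in[1,\infty].
\]
\item[iii)] The solution is unique if $\int(F[\mu]-F[\mu'])\,d(\mu-\mu')\ge0$ for all $\mu,\mu'\in\cP$ and the same holds for $G$. Strict monotonicity is not needed.
\end{itemize}
\end{theorem}

In $\He^1$ we write $\hat x=(x_1,x_2)$ and use the group law
\[
x\oplus y=(\hat x+\hat y,\ x_3+y_3+\hat x\times\hat y),\qquad\hat x\times\hat y:=x_1y_2-x_2y_1.
\]
A function or a measure is \emph{periodic} if it is invariant under $x\mapsto z\oplus x$ for all $z\in\Z^3$. The quotient $\Te$ is a compact manifold, with fundamental domain $[0,1)^3$. Probability measures on $\Te$ are identified with periodic measures on $\R^3$. Periodic solutions are defined as above, with $m\in C([0,T];\cP(\Te))$, with $v\in L^2(m)$ on $\Te\times(0,T)$, and with trajectories projected to $\Te$.

\begin{theorem}\label{thm3}
Let the fields be given by \eqref{heis}.
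\begin{itemize}
\item[i)] Assume {\rm(H2)} and $m_0\ll\cL$, and let $F[\mu]-\frac M2|x|^2$ and $G[\mu]-\frac M2|x|^2$ be concave on $\R^3$ for all $\mu$. There are $\lambda$ and $C$, depending only on $M$ and $T$, such that every solution satisfies $\|Du\|_\infty\le C$ and
\[
\|m_t\|_\infty\le C\,\|e^{\lambda|\hat x|}m_0\|_\infty\qquad\forall t\in[0,T].
\]
\item[ii)] Let $F$ and $G$ be continuous on $\cP(\Te)\times\Te$, and let $m_0\in\cP(\Te)$. Then all the conclusions of Theorem \ref{thm1} hold for the periodic problem. If moreover {\rm(S)} holds and $m_0\ll\cL$, then so do those of Theorem \ref{thm2}, and $\|m_t\|_{L^p(\Te)}\le C\|m_0\|_{L^p(\Te)}$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not know whether every solution is mild when H\"ormander's condition and (L) both fail.
\end{remark}

\section{The optimal control problem}\label{sec:OC}

In this section and the next one, $f\in C(\R^n\times[0,T])$ and $g\in C(\R^n)$ are given, with $|f|,|g|\le M$. Conditions (L) and (S) refer to $f(\cdot,t)$ and $g$, uniformly in $t$. The value function is
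\[
u(x,t)=\inf_\alpha\left\{\int_t^T\Big(\frac12|\alpha(s)|^2+f(\gamma(s),s)\Big)ds+g(\gamma(T))\right\},\qquad\gamma(s)=\Psi^\alpha_{t,s}(x).
\]
Comparison with $\alpha=0$ shows that only the controls with $\|\alpha\|_{L^2}\le R:=2\sqrt{M(T+1)}$ matter. They form a weakly compact set. On it the kinetic term is lower semicontinuous, while the other terms are jointly continuous in $(x,t,\alpha)$. Hence optimal controls exist, and $u$ is bounded and continuous. Also, $u$ is stable under locally uniform convergence of data bounded by $M$.

For a trajectory $\gamma$ with control $\alpha$ we define the excess
\[
\cE(t_1,t_2)=u(\gamma(t_2),t_2)-u(\gamma(t_1),t_1)+\int_{t_1}^{t_2}\Big(\frac12|\alpha(s)|^2+f(\gamma(s),s)\Big)ds.
\]
By dynamic programming, $\cE\ge0$. The pair $(\gamma,\alpha)$ is optimal on $[t,T]$ if and only if $\cE$ vanishes on all subintervals.

\subsection{The Hamilton-Jacobi equation}

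\begin{lemma}\label{lem:u}
The function $u$ is the unique bounded continuous viscosity solution of
\begin{equation}\label{HJ}
-\partial_tu+\tfrac12|D_\cH u|^2=f\quad\text{in }Q_T,\qquad u(\cdot,T)=g.
\end{equation}
Under {\rm(L)} it is locally Lipschitz on $\R^n\times[0,T]$. Under {\rm(S)} it is locally semiconcave in $x$, uniformly in $t$.
\end{lemma}
\begin{proof}
The subsolution property follows from $\cE\ge0$ for constant controls. The supersolution property follows from $\cE=0$ for an optimal control and from $p\cdot\alpha+\frac12|\alpha|^2\ge-\frac12|p|^2$. Uniqueness is proved in Appendix \ref{app:comp}.

For fixed $\alpha$ with $\|\alpha\|_{L^2}\le R$, the cost is a locally Lipschitz function of $x$ under (L). Under (S) it is locally semiconcave, because the composition of a Lipschitz semiconcave function with a $C^{1,1}$ map is semiconcave. The bounds are uniform, so they pass to the infimum. Finally $u(x,t)\le u(x,t+\tau)+M\tau$, while under (L) an optimal control gives
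\[
u(x,t)-u(x,t+\tau)\ge\int_t^{t+\tau}\Big(\frac12|\alpha|^2-M-C|\alpha|\Big)ds\ge-C\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nu}
We have $D_\cH u\in L^2(K\times(0,T))$ for every compact $K$, and the distribution
\[
\nu:=f+\partial_tu-\tfrac12|D_\cH u|^2
\]
is nonnegative. Under {\rm(L)}, $\nu=0$.
\end{lemma}
\begin{proof}
A locally Lipschitz viscosity solution satisfies its equation a.e., which proves the last claim. In general, approximate $f$ and $g$ locally uniformly by smooth $f_j$ and $g_j$ bounded by $M$. The value functions $u_j$ are uniformly bounded and converge to $u$ locally uniformly. Integrating $\frac12|D_\cH u_j|^2=f_j+\partial_tu_j$, we see that $D_\cH u_j$ is bounded in $L^2(K\times(0,T))$. We conclude by weak lower semicontinuity.
\end{proof}

The next identity links the Eulerian and the Lagrangian descriptions. For $a\in\R^k$ set
\[
V_\eps(\zeta;a)=\int|D_\cH u(\zeta')-a|^2\rho_\eps(\zeta-\zeta')\,d\zeta'.
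\]

\begin{proposition}\label{prop:energy}
Let $0<t_1<t_2<T$, and let $\gamma$ be a trajectory with control $\alpha\in L^2$. Then
\begin{equation}\label{energy}
\lim_{\eps\to0}\int_{t_1}^{t_2}\Big[\frac12V_\eps\big(\gamma(s),s;-\alpha(s)\big)+(\nu*\rho_\eps)(\gamma(s),s)\Big]ds=\cE(t_1,t_2).
\end{equation}
The limit is uniform when $\|\gamma\|_\infty$ and $\|\alpha\|_{L^2}$ are bounded.
\end{proposition}
\begin{proof}
Let $u_\eps=u*\rho_\eps$. Expanding the square, we find that the integrand equals
\[
f*\rho_\eps+\partial_tu_\eps+\alpha(s)\cdot\big((D_\cH u)*\rho_\eps\big)+\tfrac12|\alpha(s)|^2,
\]
evaluated at $(\gamma(s),s)$. By Lemma \ref{lem:fried}, we may replace $(D_\cH u)*\rho_\eps$ by $D_\cH u_\eps$, with an error $o(1)\|\alpha\|_{L^1}$ in the integral. The two middle terms then add up to $\frac d{ds}u_\eps(\gamma(s),s)$. It remains to integrate and to use the continuity of $u$ and $f$.
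\end{proof}

For merely continuous data we have no Lipschitz estimate, and the weak limit in Lemma \ref{lem:nu} could leave a defect. H\"ormander's condition rules this out.

\begin{proposition}\label{prop:sob}
For H\"ormander fields, $\partial_tu\in L^1_{loc}(Q_T)$ and $\nu=0$.
\end{proposition}
\begin{proof}
Moving at constant speed along almost shortest curves, we obtain
\begin{equation}\label{dpp}
u(y,s)\le u(z,s')+\frac{d(y,z)^2}{2(s'-s)}+M(s'-s)\qquad\text{for }s<s'.
\end{equation}

\emph{Step 1.} Let $x$ range in a compact set, let $r$ be small, and put $h_r(s)=\fint_{U(x,2r)}|D_\cH u(\cdot,s)|^2$. We claim that for every $t\le T-r$ there is $t'\in(t,t+r/2]$ such that
\begin{equation}\label{step}
u(x,t')-u(x,t)\le C_0\int_t^{t'}(1+h_r(s))\,ds,
\end{equation}
with $C_0$ independent of $x$, $t$ and $r$.

Let $\gamma$ be optimal for $u(x,t)$. Let $\tau$ be the first time in $(0,r]$ at which $d(x,\gamma(t+\tau))=r$, or $\tau=r$ if there is none. Set $y=\gamma(t+\tau)$ and $t'=t+\tau/2$. By optimality,
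\begin{equation}\label{drop}
u(y,t+\tau)\le u(x,t)-\frac{d(x,y)^2}{2\tau}+M\tau.
\end{equation}
Together with \eqref{dpp}, this gives
\begin{equation}\label{rise}
u(x,t')-u(x,t)\le\frac{r^2}{2\tau}+2M\tau.
\end{equation}
If $r^2\le(1+48M)\tau^2$, then \eqref{step} follows. Otherwise $\tau<r$, and so $d(x,y)=r$. For $s\in[t+\tau/4,t']$, inequalities \eqref{dpp} and \eqref{drop} yield
\begin{align*}
u(\cdot,s)&\ge u(x,t)-\frac{r^2}{8\tau}-M\tau&&\text{on }U(x,r/4),\\
u(\cdot,s)&\le u(x,t)-\frac{7r^2}{16\tau}+2M\tau&&\text{on }U(y,r/4).
\end{align*}
The two bounds differ by at least $r^2/(4\tau)$. By (P1), each of the two balls fills a fixed fraction of $U(x,2r)$. Hence (P2) gives $h_r(s)\ge cr^2/\tau^2$ for a.e.\ such $s$, with $c>0$. Thus $\int_t^{t'}h_r\ge cr^2/(4\tau)$, and \eqref{rise} again implies \eqref{step}.

\emph{Step 2.} Let $0<t_1<t_2<t_3<T$ be rational, and let $r<t_3-t_2$. Consider the largest $t\in[t_1,t_2]$ for which $u(x,t)-u(x,t_1)\le C_0\int_{t_1}^t(1+h_r)$. By maximality, the time $t'$ given by Step 1 lies in $(t_2,t_2+r/2]$. Since $u(x,t_2)\le u(x,t')+Mr$, we get
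\[
u(x,t_2)-u(x,t_1)\le Mr+C_0\int_{t_1}^{t_3}(1+h_r(s))\,ds.
\]
Let $r\to0$, applying Lebesgue's theorem to the function $\int_{t_1}^{t_3}|D_\cH u(\cdot,s)|^2ds$. Then let $t_3\downarrow t_2$. For a.e.\ $x$ and, by continuity, for all $t_1<t_2$, we obtain
\[
-M(t_2-t_1)\le u(x,t_2)-u(x,t_1)\le C_0\int_{t_1}^{t_2}\big(1+|D_\cH u(x,s)|^2\big)ds.
\]
Therefore $u(x,\cdot)$ is absolutely continuous for a.e.\ $x$, and $\partial_tu$ and $\nu$ belong to $L^1_{loc}$.

\emph{Step 3.} It remains to prove that $\nu\le0$ a.e. For a.e.\ $t$, the function $w=u(\cdot,t)$ has gradient $D_\cH w=D_\cH u(\cdot,t)\in L^2_{loc}$, and $\partial_tu(x,t)$ exists for a.e.\ $x$. Fix such a $t$. For $L\in\mathbb N$ consider the $d$-Lipschitz function
\[
w_L(x)=\inf_y\{w(y)+Ld(x,y)\}\le w(x).
\]
If $\partial_tu(x,t)$ exists, there is $N$ such that $w(x)-u(x,t-\tau)\le N\tau$ for all $\tau\in(0,t]$. Using \eqref{dpp} with $\tau=d(x,y)$, we get $w(x)\le w(y)+(N+M+1)d(x,y)$ whenever $d(x,y)\le t$. Since $w$ is bounded, $w(x)=w_L(x)$ for large $L$.

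Now $D_\cH w_L=D_\cH w$ a.e.\ on $\{w_L=w\}$. By (P3), for a.e.\ $x$ there is therefore an $L$ such that $w_L(x)=w(x)$ and $\Lip w_L(x)\le q:=|D_\cH w(x)|$. Since $w\ge w_L$,
\[
w(y)\ge w(x)-(q+o(1))\,d(x,y)\qquad\text{as }y\to x.
\]
Let $y$ be the position at time $t$ of an optimal trajectory for $u(x,t-\tau)$. Up to time $t$ this trajectory stays in the closure of $U(x,R\sqrt\tau)$. Hence
\[
u(x,t-\tau)\ge w(y)+\frac{d(x,y)^2}{2\tau}+\tau f(x,t)+o(\tau)\ge u(x,t)-\frac\tau2q^2+\tau f(x,t)+o(\tau).
\]
This gives $\partial_tu(x,t)\le\frac12q^2-f(x,t)$, that is, $\nu(x,t)\le0$.
\end{proof}

\subsection{Optimal synthesis and uniqueness of the optimal trajectories}

The following result is proved in Appendix \ref{app:diff}.

\begin{proposition}\label{prop:diff}
Assume that the $X_i$ are H\"ormander fields of step at most two, or that {\rm(L)} holds. Let $(\gamma,\alpha)$ be optimal. Then, for a.e.\ $s$, the function $u(\cdot,s)$ is $\cH$-differentiable at $\gamma(s)$, with gradient $-\alpha(s)$.
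\end{proposition}

We call $(x,t)$ \emph{regular} if there are $p\in\R^n$ and $\Lambda\ge0$ such that
\begin{equation}\label{reg}
u(y,t)\ge u(x,t)+p\cdot(y-x)-\Lambda|y-x|^2\qquad\forall y\in\R^n.
\end{equation}
As $u$ is bounded, it suffices to have such an inequality near $x$. Under (S), Alexandrov's theorem shows that, for every $t$, the point $(x,t)$ is regular for a.e.\ $x$.

\begin{proposition}\label{prop:uniq}
Assume {\rm(S)}. Let $(x,t)$ be regular, and let $(\gamma,\alpha)$ be optimal for $u(x,t)$.
\begin{itemize}
\item[a)] For every $s\in[t,T]$, the point $(\gamma(s),s)$ is regular and $p_s:=Du(\gamma(s),s)$ exists.
\item[b)] There is $L$ such that, for $s\in[t,T]$, $|z-\gamma(s)|\le1$ and $q\in D^+u(z,s)$,
\begin{equation}\label{lip}
\big|(BB^T)(z)q-(BB^T)(\gamma(s))p_s\big|\le L|z-\gamma(s)|.
\end{equation}
\item[c)] The curve $\gamma$ is the only solution of \eqref{incl} on $[t,T]$ starting at $x$, and the only optimal trajectory for $u(x,t)$.
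\end{itemize}
\end{proposition}
\begin{proof}
All constants in this proof are independent of $s$.

a) Write $\Psi_s=\Psi^\alpha_{t,s}$ and $j_s(y)=\int_t^s\big(\frac12|\alpha|^2+f(\Psi_\tau(y),\tau)\big)d\tau$. By dynamic programming,
\[
u(\Psi_s(y),s)\ge u(y,t)-j_s(y),\qquad\text{with equality for }y=x.
\]
Near $x$, the functions $j_s$ are uniformly Lipschitz and semiconcave. With \eqref{reg}, this gives bounded vectors $q_s$ such that
\[
u(\Psi_s(y),s)\ge u(\gamma(s),s)+q_s\cdot(y-x)-C|y-x|^2\qquad\text{for }|y-x|\le1.
\]
We substitute $y=\Psi_s^{-1}(z)$ and use the local $C^{1,1}$ bound on $\Psi_s^{-1}$. We obtain bounded vectors $p_s$ such that
\[
u(z,s)\ge u(\gamma(s),s)+p_s\cdot(z-\gamma(s))-C|z-\gamma(s)|^2.
\]
This holds in a ball of fixed radius around $\gamma(s)$, and then for all $z$ with a larger $C$. So $(\gamma(s),s)$ is regular. Being semiconcave, $u(\cdot,s)$ is differentiable at $\gamma(s)$ with gradient $p_s$, and
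\begin{equation}\label{two}
|u(z,s)-u(\gamma(s),s)-p_s\cdot(z-\gamma(s))|\le C|z-\gamma(s)|^2\qquad\text{for }|z-\gamma(s)|\le2.
\end{equation}

b) Let $r=|z-\gamma(s)|\in(0,1]$ and $|e|=r$. By \eqref{two} and by semiconcavity at $z$,
\[
p_s\cdot e-5Cr^2\le u(z+e,s)-u(z,s)\le q\cdot e+Cr^2.
\]
Hence $|q-p_s|\le6Cr$, which is also true for $r=0$. Since $BB^T$ is locally Lipschitz, \eqref{lip} follows.

c) If a function $w$ is $\cH$-differentiable at $y$ with gradient $p$, and $q\in D^+w(y)$, then $B(y)^Tq=p$; this is seen by testing with constant controls of both signs. Semiconcave functions have nonempty superdifferentials. So, by Proposition \ref{prop:diff}, every optimal trajectory solves \eqref{incl}. In particular $\gamma'(s)=-(BB^T)(\gamma(s))p_s$ a.e. If $\tilde\gamma$ solves \eqref{incl} and $\tilde\gamma(t)=x$, then \eqref{lip} gives $|\tilde\gamma'-\gamma'|\le L|\tilde\gamma-\gamma|$ as long as $|\tilde\gamma-\gamma|\le1$. By Gronwall's lemma, $\tilde\gamma=\gamma$.
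\end{proof}

Let $\mathcal R$ be the set of those $x$ for which $(x,0)$ is regular. It is a countable union of closed sets and, under (S), it has full measure. For $x\in\mathcal R$ we denote the optimal trajectory by $t\mapsto\Phi_t(x)$. By compactness and uniqueness, it depends continuously on $x\in\mathcal R$.

\section{The continuity equation}\label{sec:CE}

We keep the setting of Section \ref{sec:OC}. A narrowly continuous curve $(m_t)_{t\in[0,T]}$ of probability measures \emph{solves the continuity equation} if it satisfies point 3) of Definition \ref{def:sol}. If $\gamma$ is an optimal trajectory, its optimal control $\alpha_\gamma(s)$ is the solution of least norm of $B(\gamma(s))a=\gamma'(s)$. In particular, it is a Borel function of $(\gamma,s)$.

\begin{proposition}\label{prop:CE}
{\rm a)} Let $\eta$ be a probability measure concentrated on optimal trajectories. Then $m_t=e_t\#\eta$ solves the continuity equation, and $v(\gamma(s),s)=-\alpha_\gamma(s)$ for $\eta\otimes ds$-a.e.\ $(\gamma,s)$.

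{\rm b)} If $\nu=0$, every solution of the continuity equation is of this form.
\end{proposition}
\begin{proof}
a) Fix a compact set $K\subset\R^n$ and $0<t_1<t_2<T$. The optimal trajectories that meet $K$ are uniformly bounded, and they satisfy $\|\alpha_\gamma\|_{L^2}\le R$ and $\cE=0$. Since $\nu\ge0$, Proposition \ref{prop:energy} gives
\begin{equation}\label{V0}
\lim_{\eps\to0}\int_\Gamma\int_{t_1}^{t_2}\mathbf 1_K(\gamma(s))\,V_\eps\big(\gamma(s),s;-\alpha_\gamma(s)\big)\,ds\,d\eta(\gamma)=0.
\end{equation}
By Jensen's inequality, $|(D_\cH u)*\rho_\eps-a|^2\le V_\eps(\,\cdot\,;a)$. Hence $(D_\cH u)*\rho_\eps$ is a Cauchy family in $L^2_{loc}(m)$, and its limit $v$ satisfies $v(\gamma(s),s)=-\alpha_\gamma(s)$ a.e. Thus $\|v\|_{L^2(m)}\le R$, and \eqref{V0} says that $v$ is the trace of $D_\cH u$. Integrating $\frac d{ds}\varphi(\gamma(s),s)$ with respect to $\eta\otimes ds$, we get \eqref{CE}.

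b) By Lemma \ref{lem:super}, $m_t=e_t\#\eta$, where $\eta$-a.e.\ $\gamma$ is a trajectory with control $\alpha(s)=-v(\gamma(s),s)$, and this control is in $L^2$. The trace condition gives \eqref{V0} with these controls. We apply \eqref{energy}, with $\nu=0$, and Fatou's lemma to the curves contained in $K$. It follows that $\cE(t_1,t_2)=0$ for $\eta$-a.e.\ such curve. Letting $K\uparrow\R^n$, $t_1\downarrow0$ and $t_2\uparrow T$ along sequences, we find $\cE(0,T)=0$ for $\eta$-a.e.\ $\gamma$.
\end{proof}

Next we estimate how much the optimal flow can compress volumes.

\begin{proposition}\label{prop:comp}
Assume {\rm(S)}. Let $\Omega\subset\R^n$ be open, and let $0\le\kappa\in L^1(0,T)$ satisfy $\diver(BD_\cH u(\cdot,s))\le\kappa(s)$ in $\mathcal D'(\Omega)$ for all $s<T$. Let $A\subset\mathcal R$ be a Borel set with $\Phi_s(A)\subset\Omega$ for all $s\in[0,T]$. Then
\[
\Phi_t\#(\cL|_A)\le e^{\|\kappa\|_{L^1}}\cL\qquad\forall t\in[0,T].
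\]
\end{proposition}
\begin{proof}
Let $b_\eps$ be the mollification, in $x$ only, of $-BB^TDu$, and let $\Phi^\eps$ be its local flow. Let $O_\eps$ be the open set of points whose $b_\eps$-trajectory exists on $[0,T]$ and stays at distance greater than $\eps$ from $\R^n\setminus\Omega$. Along these trajectories $\diver b_\eps\ge-\kappa$. By Liouville's formula, the injective map $\Phi^\eps_t$ has Jacobian at least $e^{-\|\kappa\|_{L^1}}$ on $O_\eps$.

Let $x\in A$ and $\gamma(s)=\Phi_s(x)$. Averaging \eqref{lip}, we find, for a.e.\ $s$,
\[
|b_\eps(z,s)-\gamma'(s)|\le L(|z-\gamma(s)|+\eps)\qquad\text{if }|z-\gamma(s)|+\eps\le1.
\]
By Gronwall's lemma, $x\in O_\eps$ for small $\eps$, and $\Phi^\eps_s(x)\to\gamma(s)$ uniformly. For $0\le\varphi\in C_c(\R^n)$, Fatou's lemma now gives
\[
\int_A\varphi(\Phi_t(x))\,dx\le\liminf_{\eps\to0}\int_{O_\eps}\varphi(\Phi^\eps_t(x))\,dx\le e^{\|\kappa\|_{L^1}}\int\varphi\,dx.\qedhere
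\]
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
i) Let $\mathcal B$ be the closed ball of radius $R$ in $L^2(0,T;\R^k)$. With the weak topology it is compact and metrizable. Let $\mathcal C$ be the set of probability measures on $\R^n\times\mathcal B$ with first marginal $m_0$. It is convex and narrowly compact.

For $\xi\in\mathcal C$, let $m^\xi_t$ be the image of $\xi$ under $(x,\alpha)\mapsto\Psi^\alpha_{0,t}(x)$. The map $(\xi,t)\mapsto m_t^\xi$ is narrowly continuous. If $\cP=\cP_1$, the bound $|\Psi^\alpha_{0,t}(x)|\le C(1+|x|)$ makes the first moments uniformly integrable, so the map is continuous into $\cP_1$ as well. Hence $f^\xi(x,t)=F[m^\xi_t](x)$ and $g^\xi=G[m_T^\xi]$ depend continuously on $\xi$ for the locally uniform convergence. The same is then true of the value function $u^\xi$.

Let $\mathcal O(\xi)$ be the set of pairs $(x,\alpha)$ such that $\alpha$ is optimal for $u^\xi(x,0)$, and define
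\[
\mathcal T(\xi)=\{\xi'\in\mathcal C:\ \operatorname{supp}\xi'\subset\mathcal O(\xi)\}.
\]
The cost is lower semicontinuous in $(\xi,x,\alpha)$, so $\mathcal O$ has closed graph. The set $\mathcal T(\xi)$ is convex, and it is nonempty by measurable selection. If $\xi_j'\to\xi'$, each point of $\operatorname{supp}\xi'$ is a limit of points of $\operatorname{supp}\xi_j'$; thus $\mathcal T$ has closed graph too. The Kakutani-Fan-Glicksberg theorem provides $\xi\in\mathcal T(\xi)$. Taking for $\eta$ the image of $\xi$ in $\Gamma$, we see that $(u^\xi,m^\xi)$ is a mild solution.

Every mild solution is a solution by Lemmas \ref{lem:u} and \ref{lem:nu} and Proposition \ref{prop:CE}-a).

ii) Let $(u,m)$ be a solution, and set $f(x,t)=F[m_t](x)$ and $g=G[m_T]$. By Lemma \ref{lem:u}, $u$ is the value function. We have $\partial_tu\in L^1_{loc}$ and $\nu=0$, by Proposition \ref{prop:sob} in the first case and by Lemmas \ref{lem:u} and \ref{lem:nu} in the second. Hence Proposition \ref{prop:CE}-b) applies.

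iii) The solution is mild by ii), and the claim follows from Propositions \ref{prop:diff} and \ref{prop:CE}-a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since (S) implies (L), the solution is mild. Point i) follows from Lemma \ref{lem:u} and Proposition \ref{prop:uniq}.

ii) As $m_0(\mathcal R)=1$, the measure $\eta$ is the image of $m_0$ under $x\mapsto\Phi_\cdot(x)$. So $m_t=\Phi_t\#m_0$. Given $K$, the optimal trajectories that meet $K$ start in the compact set $K'=\{\chi\le\max_K\chi+R\sqrt T\}$. Those that start in $K'$ stay in an open ball $\Omega$. By semiconcavity and Lipschitz continuity,
\[
\diver(BB^TDu)=\operatorname{tr}(BB^TD^2u)+\diver(BB^T)\cdot Du\le C\qquad\text{in }\mathcal D'(\Omega).
\]
Proposition \ref{prop:comp} gives $\Phi_t\#(\cL|_{K'})\le e^{CT}\cL$. Hence $m_t\ll\cL$ on $K$. For a Borel function $\varphi\ge0$ vanishing outside $K$, H\"older's inequality yields
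\[
\int\varphi\,dm_t=\int_{K'}\varphi(\Phi_t(x))\,m_0(x)\,dx\le e^{CT}\|\varphi\|_{L^{p'}}\|m_0\|_{L^p(K')}.
\]

iii) Consider two solutions $(u^i,m^i)$, with measures $\eta^i$. Let $J^i(\gamma)$ be the cost \eqref{cost} of $(\gamma,\alpha_\gamma)$ for $m=m^i$ and $t=0$. By optimality, $\int J^1d(\eta^2-\eta^1)$ and $\int J^2d(\eta^1-\eta^2)$ are nonnegative. Their sum is
\[
-\int_0^T\!\!\int(F[m^1_t]-F[m^2_t])\,d(m^1_t-m^2_t)\,dt-\int(G[m^1_T]-G[m^2_T])\,d(m_T^1-m^2_T)\le0.
\]
So both vanish, and $\eta^2$ is concentrated on trajectories that are optimal for $J^1$. By i), $\eta^2=\eta^1$. Hence $m^2=m^1$ and $u^2=u^1$.
\end{proof}

\section{The Heisenberg group: proof of Theorem \ref{thm3}}\label{sec:heis}

\subsection{The non periodic case}

In $\He^1$ we have $\diver(BD_\cH u)=\Delta_\cH u:=X_1^2u+X_2^2u$. Euclidean semiconcavity gives $\Delta_\cH u\le C(1+|\hat x|^2)$, which would call for Gaussian decay of $m_0$. We improve this bound by varying the control along with the starting point. Constants here depend only on $M$ and $T$.

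\begin{lemma}\label{lem:lap}
Under the assumptions of Theorem \ref{thm3}-i), for every $\varrho\ge1$ and $t<T$,
\[
\Delta_\cH u(\cdot,t)\le\kappa_\varrho(t):=C\min\Big\{\varrho^2,\ \varrho+\frac1{T-t}\Big\}\qquad\text{in }\mathcal D'(\{|\hat x|<\varrho\}).
\]
\end{lemma}
\begin{proof}
Let $|\hat x|<\varrho$ and $h\in\R^2$, and let $(\gamma,\alpha)$ be optimal for $u(x,t)$. For a Lipschitz function $\theta:[t,T]\to[0,1]$ with $\theta(t)=1$, set
\[
\xi(s)=\theta(s)B(\gamma(s))h+\Big(0,\,0,\,2\int_t^s\theta\;h\times\alpha\,d\tau\Big).
\]
The dynamics read $\hat\gamma'=\alpha$ and $\gamma_3'=\hat\gamma\times\alpha$, and we compute
\[
(\gamma_3\pm\xi_3)'=\hat\gamma\times\alpha\pm\theta'\,\hat\gamma\times h\pm\theta\,h\times\alpha=(\hat\gamma\pm\theta h)\times(\alpha\pm\theta'h).
\]
So $\gamma\pm\xi$ are trajectories starting at $x\pm B(x)h$, with controls $\alpha\pm\theta'h$. Since $\|\alpha\|_{L^2}\le R$, we have $|\xi|^2\le C(1+\varrho^2\theta^2)|h|^2$. Using these two competitors and the semiconcavity of the costs, we obtain
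\begin{multline*}
u(x+B(x)h,t)+u(x-B(x)h,t)-2u(x,t)\\
\le C|h|^2\Big(1+\int_t^T\big((\theta')^2+\varrho^2\theta^2\big)ds+\varrho^2\theta(T)^2\Big).
\end{multline*}
The choice $\theta\equiv1$ bounds the right-hand side by $C\varrho^2|h|^2$. The choice $\theta(s)=(1-(s-t)/\tau)^+$, with $\tau=\min\{1/\varrho,T-t\}$, bounds it by $C(\varrho+1/(T-t))|h|^2$. The flow of $X_i$ is $x\mapsto x+rX_i(x)$, and it preserves $\cL$. Hence the second difference quotients along this flow converge to $X_i^2u$ in the sense of distributions, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}-i)]
The couplings are globally Lipschitz in $x$, being bounded and globally semiconcave. For $\|\alpha\|_{L^2}\le R$ the maps $\Psi^\alpha_{t,s}$ are affine, with bounded linear part. Hence $\|Du\|_\infty\le C$.

Since $\min\{\varrho^2,1/\tau\}\le\varrho/\sqrt\tau$, we have $\|\kappa_\varrho\|_{L^1}\le C\varrho$. Let $A_j=\{x\in\mathcal R:j\le|\hat x|<j+1\}$. The optimal trajectories starting in $A_j$ stay in $\{|\hat x|<j+1+R\sqrt T\}$. Proposition \ref{prop:comp} therefore gives $\Phi_t\#(\cL|_{A_j})\le e^{C_1(j+1)}\cL$ for some $C_1$. Summing over $j$,
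\[
\|m_t\|_\infty\le\|e^{\lambda|\hat x|}m_0\|_\infty\sum_{j\ge0}e^{C_1(j+1)-\lambda j},
\]
and it suffices to take $\lambda=C_1+1$.
\end{proof}

\subsection{The periodic case}

\begin{proof}[Proof of Theorem \ref{thm3}-ii)]
Let $\pi:\R^3\to\Te$ be the projection. Consider the \emph{lifted problem} on $\R^3$, whose initial measure is the restriction of $m_0$ to $[0,1)^3$ and whose couplings are $F[\pi\#\mu]$ and $G[\pi\#\mu]$. It satisfies (H1) and (H2), and it inherits (S) and monotonicity. Its solutions $(u,\tilde m)$ are mild, so all the $\tilde m_t$ are supported in one fixed compact set. It is therefore enough to show that the periodic solutions are exactly the pairs $(u,\pi\#\tilde m)$.

Let $(u,\tilde m)$ solve the lifted problem. The translations $x\mapsto z\oplus x$ are affine, and they preserve $\cL$ and the fields. So $u$ is periodic, and each translate of $\tilde m$ solves the continuity equation. The periodic measure $m$ corresponding to $\pi\#\tilde m$ is the locally finite sum of these translates. Hence $(D_\cH u)*\rho_\eps$ converges in $L^2_{loc}(m)$, and the limit agrees with the trace on each summand. It is thus the trace on $m$, and \eqref{CE} follows by summation.

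Conversely, let $(u,m)$ be a periodic solution. Embed the compact manifold $\Te$ in a Euclidean space, apply the superposition principle recalled in Appendix \ref{app:super}, and lift each curve to the one starting in $[0,1)^3$. This gives a probability measure $\eta$ on integral curves of $-Bv$ such that $\tilde m_t=e_t\#\eta$ satisfies $\pi\#\tilde m_t=m_t$. As measures on $\R^3$, $\tilde m_t\le m_t$. So $v$ is also the trace of $D_\cH u$ on $\tilde m$, and $(u,\tilde m)$ solves the lifted problem.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:ex}

In these examples the couplings do not depend on $m$, so they are monotone. The fields are H\"ormander fields, so all solutions are mild.

\begin{example}[Semiconcavity cannot be replaced by $C^{1,\sigma}$]\label{ex:holder}
Fix $\sigma\in(0,1)$. In $\He^1$ take $F=f(x_1)$ and $G=g(x_1)$. Optimal controls have $\alpha_2=0$, and $y=\gamma_1$ minimizes $\int_0^T(\frac12|y'|^2+f(y))\,ds+g(y(T))$.

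Let $W(y)=c|y|^{(1+\sigma)/2}$, with $c$ so large that $\vartheta:=\int_0^1dy/W<T/4$, and let $S(y)=\int_0^{|y|}W$. Choose $f\in C^{1,\sigma}(\R)$ bounded, even, nondecreasing on $[0,\infty)$ and equal to $\frac12W^2$ on $[-1,1]$. Choose $g\ge0$ smooth, even and supported in $[-1,1]$, with $g(0)>S(1)$.

Let $|y(0)|\le1$. By truncation, minimizers stay in $[-1,1]$. If a path in $[-1,1]$ has $b:=\min|y|>0$, then
\[
\tfrac12|y'|^2+\tfrac12W(y)^2\ge|y'|\sqrt{W(y)^2-W(b)^2}+\tfrac12W(b)^2\ge|y'|\Big(W(y)-\frac{W(b)^2}{W(y)}\Big)+\tfrac12W(b)^2.
\]
The function $W-W(b)^2/W$ is nonnegative on $[b,1]$ and negative on $(0,b)$. So the running cost of the path is at least
\[
S(y(0))+S(y(T))+W(b)^2(T/2-2\vartheta)>S(y(0))+S(y(T)).
\]
A path that reaches $0$ has running cost at least $\int|y'|W(y)\ge S(y(0))+S(y(T))$. Equality holds exactly when it goes to $0$ with speed $W(y)$, waits, and then goes to $y(T)$ with speed $W(y)$. There is enough time for this, since $2\vartheta<T$.

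Hence every minimizer vanishes on $[\vartheta,T-\vartheta]$, and the optimal endpoints are the minimum points of $S+g$ in $[-1,1]$. These form a symmetric set which does not contain $0$. Thus \emph{every} $x$ with $|x_1|\le1$ has at least two optimal trajectories. If $m_0$ is supported in this slab, then \eqref{MFG} has several solutions, and for each of them $m_t$ is concentrated on the plane $\{x_1=0\}$ when $\vartheta\le t\le T-\vartheta$.

The density bound also needs the semiconcavity of $G$. Take $F=0$ and $G=f(x_1)$, with $f$ as above. Then $y(T)+Tf'(y(T))=y(0)$, so $|y(T)|\le C|y(0)|^{1/\sigma}$ for small $y(0)$. If $m_0$ is continuous and positive at the origin, $m_T$ is not locally bounded.
\end{example}

\begin{example}[Exponential decay is needed]\label{ex:decay}
In $\He^1$ take $F=\omega^2(1-\cos x_3)$, with $\omega>0$, and $G=0$. These couplings satisfy the non periodic assumptions of \cite{MMT1}. Let $D\subset\R^2$ be a closed unit disc whose centre has norm $\varrho+1$, where $\varrho\ge1$.

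Let $(\gamma,\alpha)$ be optimal from $(\hat x,z)$ at time $0$, with $\hat x\in D$ and $z\neq0$. Comparison with the null control gives $\|\alpha\|_{L^2}\le\omega\sqrt T|z|$, so $\hat\gamma=\hat x+O(z)$. Put $\beta=\alpha/z$ and $y=\gamma_3/z$. As $z\to0$, the cost divided by $z^2$ converges to
\[
\frac12\int_0^T(|\beta|^2+\omega^2y^2)\,ds,\qquad\text{where }y'=\hat x\times\beta,\quad y(0)=1,
\]
uniformly for $\hat x\in D$ and $\beta$ bounded in $L^2$. The limit is uniformly convex in $\beta$, so the minimizers converge, uniformly in $\hat x$. The limit state solves $y''=\omega^2|\hat x|^2y$ with $y'(T)=0$, whence
\[
0<y(t)=\frac{\cosh(\omega|\hat x|(T-t))}{\cosh(\omega|\hat x|T)}\le2e^{-\omega\varrho t}.
\]
Let $D'$ be the disc of radius $2$ concentric with $D$. For small $\eps$, the map $\Phi_t$ sends almost all of $D\times[-\eps,\eps]$ into $D'\times[-3\eps e^{-\omega\varrho t},3\eps e^{-\omega\varrho t}]$. Therefore
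\[
\|m_t\|_\infty\ge\frac{e^{\omega\varrho t}}{12}\inf_{D\times[-1,1]}m_0.
\]
Let $\varrho\to\infty$. If $m_0\ge ce^{-\lambda|x|}$, then $m_t$ is unbounded for $t>\lambda/\omega$. So the weight in Theorem \ref{thm3}-i) cannot be replaced by a subexponential one, and no single $\lambda$ works for all couplings.
\end{example}

\begin{example}[No pointwise gradient in step three]\label{ex:martinet}
Consider the Martinet fields $X_1=\partial_{x_1}+x_2^2\partial_{x_3}$ and $X_2=\partial_{x_2}$. They have step three and satisfy (H1) with $\chi=c(1+x_1^6+x_2^6+x_3^2)^{1/6}$. We exploit the well-known rigidity of the $x_1$-axis \cite{Mo}; see \cite{LPS} for a related phenomenon in the Engel group. Take $T=1$, $m_0=\delta_0$, $F=0$ and
\[
G(x)=-\min\{x_1^+,2\}+\min\{|x_3|^{1/3},1\}.
\]
Let $t\in[0,1)$, and let $\gamma$ start at $(t,h,0)$ at time $t$. If $\gamma_1(1)<0$, its cost is nonnegative. Otherwise the cost is at least
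\[
-\frac{1+t}2+E,\qquad E:=\frac12\|\alpha_1-1\|_{L^2}^2+\frac12\|\alpha_2\|_{L^2}^2+\min\{|\gamma_3(1)|^{1/3},1\}.
\]
For $h=0$ it follows that $\alpha=(1,0)$ is the only optimal control, with cost $-(1+t)/2$. So the unique solution of \eqref{MFG} has $m_t=\delta_{(t,0,0)}$.

Let $h\neq0$ be small, and suppose that $E\le|h|/16$. Set $b=\max|\gamma_2|$. Then $|h|\le b\le|h|+\sqrt{|h|/8}$, and both $\|\alpha_1-1\|_{L^2}$ and $\|\alpha_2\|_{L^2}$ are at most $\sqrt{b/8}$. Hence $|\gamma_2|\ge b/2$ on an interval of length $2b$, so that $\|\gamma_2\|_{L^2}^2\ge b^3/2$. Consequently
\[
\gamma_3(1)=\int_t^1\gamma_2^2\alpha_1\,ds\ge\|\gamma_2\|_{L^2}^2-b\sqrt{b/8}\,\|\gamma_2\|_{L^2}\ge\frac12\|\gamma_2\|_{L^2}^2\ge\frac{|h|^3}4.
\]
This contradicts $E\le|h|/16$. Thus $u((t,h,0),t)\ge u((t,0,0),t)+|h|/16$ for small $h$, and the derivative $X_2u$ fails to exist at $m$-a.e.\ point. So Theorem \ref{thm1}-iii) is false in step three, and the trace in Definition \ref{def:sol} cannot be replaced by a pointwise gradient in Theorem \ref{thm1}-i).
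\end{example}

\appendix

\section{$\cH$-differentiability along optimal trajectories}\label{app:diff}

Given a control $\beta$, let $c$ be its primitive vanishing at the initial time. We define the \emph{increment} $I=\int\beta\in\R^k$ and the \emph{area} $A=\int c\wedge c'\in\Lambda^2\R^k$. A concatenation of two controls has increment $I_1+I_2$ and area $A_1+A_2+I_1\wedge I_2$. For smooth fields, the trajectory starting at $x$ ends at
\[
x+B(x)I+\sum_{i,j}(DX_j\,X_i)(x)\int c_ic_j'+O(\|\beta\|_{L^1}^3),
\]
locally uniformly in $x$. The integrals $\int c_ic'_j$ are determined by $I$ and $A$. Hence two controls with $L^1$ norm $O(r)$, and with the same increment and area, lead from the same point to endpoints at Euclidean distance $O(r^3)$.

\begin{lemma}\label{lem:area}
For $I,h\in\R^k$ and $A\in\Lambda^2\R^k$ there is a control $\beta$ on $[0,1]$ with increment $I$ and area $A$ such that
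\[
\|\beta\|_{L^2}^2\le|I|^2+C\big(|h|^2+|A+h\wedge I|\big),\qquad C=C(k).
\]
\end{lemma}
\begin{proof}
Let $c(\tau)=\tau I+\ell(\tau)$, with $\ell(0)=\ell(1)=0$. Then $\|c'\|^2_{L^2}=|I|^2+\|\ell'\|^2_{L^2}$, and the area is $2(\int\ell)\wedge I+\int\ell\wedge\ell'$. Put $A'=A+h\wedge I$. On $[0,\frac12]$ let $\ell$ run along circles through the origin, one in each coordinate plane, so that $\int_0^{1/2}\ell\wedge\ell'=A'$ and $\int_0^{1/2}|\ell'|^2\le C|A'|$. On $[\frac12,1]$ let $\ell=\theta e$, where $\theta$ is a fixed bump function with integral $1$ and $e\in\R^k$ is chosen so that $2\int_0^1\ell=-h$. There $\ell\wedge\ell'=0$, and $|e|^2\le C(|h|^2+|A'|)$. The control $\beta=c'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Fix an interior time $s$ such that $\int_{s-r}^{s+r}|\alpha-a|^2=o(r)$, where $a=\alpha(s)$. Almost every $s$ has this property. Let $x=\gamma(s)$, $y=\Psi^\beta_{0,1}(x)$, $\delta=\|\beta\|_{L^1}$ and $h=\int\beta$. Fix $N\ge1$, set $r=N\delta$, and let $\delta\to0$. We claim that, with $C$ independent of $N$,
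\begin{align}
u(y,s)-u(\gamma(s+r),s+r)&\le\frac{|ra-h|^2+C\delta^2}{2r}+rf(x,s)+o(r),\label{up}\\
u(\gamma(s-r),s-r)-u(y,s)&\le\frac{|ra+h|^2+C\delta^2}{2r}+rf(x,s)+o(r).\label{down}
\end{align}
If $y$ is replaced by $x$, optimality shows that both left-hand sides equal $\frac r2|a|^2+rf(x,s)+o(r)$. Subtracting, the claim gives
\[
|u(y,s)-u(x,s)+a\cdot h|\le C\delta/N+o(\delta).
\]
As $N$ is arbitrary, the proposition follows. It remains to prove the claim.

Assume (L). On $[s,s+r]$ the control $\alpha-h/r$ steers $y$ to $\gamma(s+r)+O(r^2)$, because both points equal $x+B(x)\int_s^{s+r}\alpha+O(r^2)$. Likewise, on $[s-r,s]$ the control $\alpha+h/r$ steers $\gamma(s-r)$ to $y+O(r^2)$. Dynamic programming and the local Lipschitz continuity of $u$ give \eqref{up} and \eqref{down}.

Assume now that the step is at most two. Go from $y$ to $\gamma(s+r)$ by running $\beta$ backwards and then following $\gamma$. The first piece has increment $-h$ and area $O(\delta^2)$. The second has increment $ra+o(r)$ and area $o(r^2)$. The concatenation therefore satisfies
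\[
I=ra-h+o(r),\qquad|A+h\wedge I|\le C\delta^2+o(r^2).
\]
The control given by Lemma \ref{lem:area} steers $y$ to a point at Euclidean distance $O(r^3)$ from $\gamma(s+r)$. By (P4), this point is at $d$-distance $o(r)$ from $\gamma(s+r)$. Hence
\[
d(y,\gamma(s+r))^2\le|ra-h|^2+C\delta^2+o(r^2).
\]
Moving at constant speed along almost shortest curves, and using the continuity of $f$, we obtain \eqref{up}. For \eqref{down}, go from $\gamma(s-r)$ to $y$ by following $\gamma$ and then $\beta$. Now $I=ra+h+o(r)$, and again $|A+h\wedge I|\le C\delta^2+o(r^2)$, so the same argument applies.
\end{proof}

\section{Uniqueness for the Hamilton-Jacobi equation}\label{app:comp}

We use a convexity argument, as in \cite{DL}.

\begin{lemma}
Let $w_1$ and $w_2$ be a bounded continuous viscosity subsolution and supersolution of \eqref{HJ}, both equal to $g$ at time $T$. Then $w_1\le w_2$.
\end{lemma}
\begin{proof}
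Let $\delta\in(0,1)$, $\kappa>0$ and
\[
W(x,t)=(1-\delta)w_1(x,t)-\delta\chi(x)-\delta(M+1)(T+1-t)-\kappa/t.
\]
It suffices to show that $W\le w_2$. Suppose not. We have $W<w_2$ at $t=T$, and $W\to-\infty$ as $t\to0$ or $|x|\to\infty$. Let $(x,t,y,s)$ maximize
\[
W(x,t)-w_2(y,s)-\frac{|x-y|^2+|t-s|^2}{2\eps}.
\]
As $\eps\to0$, the points $(x,t)$ and $(y,s)$ stay in a compact subset of $Q_T$, and $|x-y|^2+|t-s|^2=o(\eps)$. Set $p=(x-y)/\eps$ and $q=B(x)^Tp+\delta D_\cH\chi(x)$. Subtracting the two viscosity inequalities, we get
\[
\delta(M+1)+\frac{|q|^2}{2(1-\delta)}-\frac12|B(y)^Tp|^2\le(1-\delta)f(x,t)-f(y,s)\le\delta M+o(1).
\]
Since $B$ is locally Lipschitz, $|B(y)^Tp|\le|q|+\delta+o(1)$. By convexity,
\[
\frac12|B(y)^Tp|^2\le\frac{|q|^2}{2(1-\delta)}+\frac{(\delta+o(1))^2}{2\delta}.
\]
Thus $\delta\le\delta/2+o(1)$, a contradiction.
\end{proof}

\section{Probabilistic representation}\label{app:super}

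The superposition principle \cite[Theorem 8.2.1]{AGS} states the following. Let $(\mu_t)$ be a narrowly continuous curve of probability measures on $\R^N$ solving $\partial_t\mu+\diver(b\mu)=0$, with $b\in L^2(\mu)$. Then $\mu_t=e_t\#\eta$ for a probability measure $\eta$ concentrated on absolutely continuous integral curves of $b$. Since $B$ may grow fast, we need a variant.

\begin{lemma}\label{lem:super}
Let $(m_t)$ be a narrowly continuous curve of probability measures satisfying \eqref{CE}, with $v\in L^2(m)$. Then $m_t=e_t\#\eta$, where $\eta$ is a probability measure concentrated on solutions of $\gamma'=-B(\gamma)v(\gamma,t)$ with $v(\gamma(\cdot),\cdot)\in L^2(0,T)$.
\end{lemma}
\begin{proof}
Using a partition of unity, choose a smooth $\psi>0$ such that $(\psi+|D\psi|)(1+|x|)(1+|B|)\to0$ at infinity. Then $\Theta(x)=\psi(x)(1,x)$ is an embedding of $\R^n$ in $\R^{n+1}$. The closure of its image is $\Theta(\R^n)\cup\{0\}$, and $D\Theta\,B$ is bounded.

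Test \eqref{CE} with $\varphi(\Theta(x),t)\,\theta(\chi(x)/j)$, where $\theta\in C_c^\infty(\R)$ equals $1$ near $0$, and let $j\to\infty$. By (H1), the term containing $\theta'$ is $O(1/j)$. Hence $\Theta\#m_t$ solves the continuity equation on $\R^{n+1}$ with the square integrable drift $-(D\Theta\,Bv)\circ\Theta^{-1}$, and the superposition principle applies.

Almost every curve so obtained starts in $\Theta(\R^n)$ and stays in its closure. Until it reaches $0$, it is the image of a solution $\gamma$ of $\gamma'=-Bv$, and $\chi(\gamma(t))\le\chi(\gamma(0))+\int_0^t|v|\,ds$. By Fubini's theorem, $v$ is square integrable along almost every curve. So almost no curve reaches $0$, and we conclude by applying $\Theta^{-1}$.
\end{proof}

\end{document}
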